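\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\h}{\mathcal H}
\newcommand{\VC}{\mathcal{VC}_\omega}
\newcommand{\tN}{\tilde N}
\newcommand{\vtp}{\,\overline{\otimes}\,}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cl}{Cl}
\allowdisplaybreaks

\begin{document}

\title[Property (T) and approximate untwisting]
{Property (T) and approximate untwisting\\ of cocycle actions on II$_1$ factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a countable group containing an infinite Kazhdan subgroup. By work of
Connes--Jones and Popa, $G$ has free cocycle actions on $L(\F_\infty)$ and on the
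hyperfinite II$_1$ factor that cannot be perturbed to actions. We prove that these
obstructions survive in the ultrapower. The amplification by $d$ of the fermionic
Bernoulli shift untwists approximately only when $d$ is an integer, and the
Connes--Jones cocycle does not untwist approximately, even after tensoring with an
arbitrary finite factor. This settles Popa's approximate vanishing cohomology problem,
in the negative, for all such groups. It also shows that approximate vanishing of
cohomology is strictly stronger than hyperlinearity.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Perturbing a cocycle action to a genuine action is a basic step in the classification
of group actions on II$_1$ factors. For free cocycle actions of amenable groups this can
always be done. On the hyperfinite factor $R$ this is due to Ocneanu \cite{O}, following
Connes \cite{C1} and Jones \cite{J}, and on arbitrary II$_1$ factors it is due to Popa
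\cite{P4}.

Property (T) gives counterexamples in two ways. Connes--Jones \cite{CJ} associated with
a presentation of a group a cocycle action on $L(\F_\infty)$, and proved that it does not
untwist for infinite Kazhdan groups. Popa \cite{P1} obtained examples on $R$ by reducing
noncommutative Bernoulli shifts by projections.

In \cite{P4} Popa also considered the class $\VC$ of groups all of whose free cocycle
actions on II$_1$ factors untwist \emph{approximately}, that is, in the ultrapower, and
raised the problem of deciding which groups belong to it. The problem is tied to Connes
embedding: an approximate untwisting of the Connes--Jones cocycle embeds $L(G)$ in
$L(\F_\infty)^\omega$, so every group in $\VC$ is hyperlinear. The non-hyperlinear groups
of Alekseev--Liu--Thom \cite{ALT} therefore lie outside $\VC$. As far as we know, no
hyperlinear group was known to do so.

In this paper we solve the problem for every group with an infinite Kazhdan subgroup.
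Our main result (Theorem \ref{main}) shows that both constructions above obstruct
approximate untwisting, and it determines exactly which amplifications of the fermionic
Bernoulli shift untwist approximately. In particular, $SL_3(\Z)$ is not in $\VC$, and this
is already witnessed on $R$.

We use Popa's malleable deformations together with his doubling and spectral gap arguments
\cite{P1,P2,P3}. The difficulty is that a deformation is not continuous on the ultrapower.
For an approximate solution, the number of doublings needed is unrelated to the size of
the error. Each doubling increases the error, and each correction by property (T) may
lose part of the intertwiner. We avoid iterating. Instead we choose a family of
approximate intertwiners, each at the largest deformation parameter still available, and
show that one of them can be doubled. The selection is modelled on Kun's decomposition
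of sofic approximations into expanders \cite{K} and on its matrix counterpart in
\cite{ALT}. Deformation/rigidity in ultrapowers has also been used by Peterson \cite{Pe}
to distinguish II$_1$ factors up to elementary equivalence. No result of these three
papers is needed in our proofs.

We now fix notation and describe the two constructions. Throughout, $\omega$ is a free
ultrafilter on $\mathbb N$, traces are finite but need not be normalized, and $E_B$ is the
trace preserving conditional expectation onto $B$.

A \emph{cocycle action} $(\rho,c)$ of a countable group $G$ on a II$_1$ factor $B$ consists
of automorphisms $\rho_g$ and unitaries $c_{g,h}\in B$ with
\[
\rho_g\rho_h=\Ad (c_{g,h})\rho_{gh},\qquad c_{g,h}c_{gh,k}=\rho_g(c_{h,k})c_{g,hk}.
\]
It is \emph{free} if $\rho_g$ is outer for $g\neq1$. It \emph{untwists} if there are
unitaries $w_g\in B$ with
\begin{equation}\label{untwist}
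w_g\rho_g(w_h)c_{g,h}=w_{gh}\qquad(g,h\in G),
\end{equation}
and it \emph{untwists approximately} if there are such unitaries in $B^\omega$.

Let $\F$ be the free group on $a_1,a_2,\dots$, and let $q:\F\to G$ be a surjective
homomorphism with nontrivial kernel $\K$. We identify group elements with the corresponding
unitaries. Lifts $\tilde g\in\F$ of the elements $g\in G$ define the
\emph{Connes--Jones cocycle action}
\[
\rho_g=\Ad\tilde g,\qquad c_{g,h}=\tilde g\,\tilde h\,(\widetilde{gh})^{-1}
\]
on $L(\K)\cong L(\F_\infty)$. It is free, since every nontrivial element of $\F$ has
infinitely many $\K$-conjugates.

For a countably infinite set $X$, let $\Cl(X)\cong R$ be the tracial Clifford algebra
generated by anticommuting self-adjoint unitaries $\gamma_x$, $x\in X$. The ordered products
$\gamma_A$, for $A\subseteq X$ finite, form an orthonormal basis of its $L_2$-space. For
infinite $G$, the \emph{fermionic Bernoulli shift} on $\Cl(G)$ is given by
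$\sigma_g(\gamma_x)=\gamma_{gx}$. It is free, because for $g\ne 1$ there is a central sequence
$\gamma_{x_n}\gamma_{y_n}$ orthogonal to its image under $\sigma_g$. Given $d>0$, choose a
projection $e\in M_n(\Cl(G))$ with $(\Tr\otimes\tau)(e)=d$, and partial isometries $y_g$ with
$y_gy_g^*=e$ and $y_g^*y_g=\sigma_g(e)$. Then
\[
\rho_g=\Ad(y_g)\sigma_g,\qquad c_{g,h}=y_g\sigma_g(y_h)y_{gh}^*
\]
is a free cocycle action on $eM_n(\Cl(G))e\cong R$, called the \emph{amplification}
$\sigma^d$. Up to conjugacy and inner perturbation it depends only on $d$.

Let $\Gamma$ be an infinite countable group with property (T). Fix a finite generating set
$S$, put $L=2|S|^{1/2}$, and write $\Gamma=F/K$ with $F$ free on $S$. For a unitary
representation $\pi$ of $F$ we use the seminorm
\[
D(\xi)=\Big(\sum_{s\in S}\|\pi(s)\xi-\xi\|^2\Big)^{1/2}\le L\|\xi\|.
\]
Property (T) provides a constant $C\geq1$ such that
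\begin{equation}\label{kazhdan}
\operatorname{dist}(\xi,\h^\Gamma)\le C\,D(\xi)
\end{equation}
in every unitary representation of $\Gamma$ on a Hilbert space $\h$ (see \cite{BHV}).
Suppose next that $X$ is a $\Gamma$-set without finite orbits, and that $\pi$ is a unitary
representation of $F$ on $\bigoplus_{x\in X}\h_x$ with $\pi(s)\h_x=\h_{sx}$. Applying
(\ref{kazhdan}) to the function $x\mapsto\|\xi_x\|$ in $\ell_2(X)$ gives
\begin{equation}\label{graded}
\|\xi\|\le C\,D(\xi).
\end{equation}
Here $\pi$ need not factor through $\Gamma$.

Finally, for an element $\xi=y|\xi|$ of a tracial $L_2$-space and $a>0$, let
$v_a(\xi)=y\,1_{(\sqrt a,\infty)}(|\xi|)$. These partial isometries satisfy
$\int_0^\infty v_a(\xi)^*v_a(\xi)\,da=|\xi|^2$. For positive $\xi,\zeta$, Connes' inequality
\cite[Section 1.2]{C2} says that
$\int_0^\infty\|v_a(\xi)-v_a(\zeta)\|_2^2\,da\le\|\xi-\zeta\|_2\|\xi+\zeta\|_2$.
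For general $\xi$, the positive part of
$\left(\begin{smallmatrix}0&\xi\\ \xi^*&0\end{smallmatrix}\right)$ is
$\frac12\left(\begin{smallmatrix}|\xi^*|&\xi\\ \xi^*&|\xi|\end{smallmatrix}\right)$, and its
spectral projection for $(\sqrt a,\infty)$ has upper right entry $\frac12v_a(\xi)$. Taking
positive parts is contractive in $L_2$. Hence, whenever $\|\xi\|_2=\|\zeta\|_2$,
\begin{equation}\label{connes}
\big\||\xi^*|-|\zeta^*|\big\|_2\le3\|\xi-\zeta\|_2,\qquad
\int_0^\infty\|v_a(\xi)-v_a(\zeta)\|_2^2\,da\le6\|\xi\|_2\|\xi-\zeta\|_2 .
\end{equation}

\section{Rigidity of cocycles in the ultrapower}

We keep $\Gamma=F/K$, $S$, $L$ and $C$ as above. Let $\tN$ be a II$_1$ factor with an action
$\sigma$ of $\Gamma$, possibly trivial, and let $N\subseteq\tN$ be an invariant von Neumann
subalgebra. A \emph{deformation} consists of a pointwise $\|\cdot\|_2$-continuous
one-parameter group $(\theta_t)$ of automorphisms of $\tN$ and an involutive automorphism
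$\beta$, all commuting with $\sigma$, such that
\[
\beta|_N=\mathrm{id},\qquad\beta\theta_t=\theta_{-t}\beta .
\]
We extend $\theta_t$ and $\beta$ to $\tN\rtimes\Gamma$ so that they fix the canonical unitaries
$\lambda_g$.

Let $e\in N$ be a nonzero projection. A \emph{tuple on $e$} is a family $(u_s)_{s\in S}$ of
unitaries of $e(N\rtimes\Gamma)e$ with $u_s\in N\lambda_s$. It extends to a homomorphism
$f\mapsto u_f$ on $F$, and $u_r\in eNe$ for $r\in K$. For each $t$ we obtain a unitary
representation of $F$,
\[
\pi_t(f)\xi=\theta_t(u_f)\,\xi\,u_f^*\qquad\text{on}\qquad\h_t=\theta_t(e)L_2(\tN)e,
\]
whose seminorm we denote by $D_t$. We say that the tuple has \emph{spectral gap} if
\begin{equation}\label{gap}
\|\xi-E_N(\xi)\|_2\le C\,D_0(\xi)\qquad(\xi\in\h_0).
\end{equation}
None of the constants below depends on the algebras, the deformation or the tuple.

The first proposition improves an approximate intertwiner on which the relations of
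$\Gamma$ nearly hold. Put $\varepsilon_0=1/(10C)$.

\begin{proposition}\label{improve}
For every $\alpha>0$ there are a finite set $K_0\subseteq K$ and $\eta>0$ with the following
property. Let $h\in\tN$ with $0\le h\le e$, and let $\xi\in\h_t$ be a unit vector such that
\[
D_t(\xi)\le\varepsilon_0,\qquad\|\xi h^{1/2}\|_2\le\tfrac13,\qquad
\|\pi_t(r)\xi-\xi\|_2\le\eta\quad(r\in K_0).
\]
Then there is a nonzero partial isometry $v\in\h_t$ with $D_t(v)\le\alpha\|v\|_2$ and
$\tau(v^*vh)\le\frac12\tau(v^*v)$.
\end{proposition}

\begin{proof}
We claim that $K_0$ and $\eta$ can be chosen so that, in any unitary representation of $F$,
the first and third conditions on a unit vector $\xi$ yield a vector $\xi'$ with
\begin{equation}\label{better}
\|\xi'-\xi\|\le\tfrac19,\qquad D(\xi')\le\frac{\alpha^2}{6L}\|\xi'\|.
\end{equation}
Otherwise there are counterexamples $(\pi^{(n)},\xi_n)$ with
$\|\pi^{(n)}(r)\xi_n-\xi_n\|\to0$ for all $r\in K$. In the ultraproduct representation $\pi$,
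the vector $\xi=(\xi_n)$ is fixed by $K$, so it generates a representation of $\Gamma$. The
Ces\`aro means of the powers of $|S|^{-1}\sum_s\pi(s)$, applied to $\xi$, converge to the
projection of $\xi$ onto the invariant vectors. By (\ref{kazhdan}) this projection is within
$1/10$ of $\xi$. Thus one of the means satisfies (\ref{better}) with strict inequalities.
So does the corresponding mean of $\xi_n$ for $\omega$-almost all $n$, a contradiction.

Now let $\xi$ be as in the statement, and take $\xi'$ as in (\ref{better}). Then
$\|\xi'h^{1/2}\|_2\le\frac49\le\frac12\|\xi'\|_2$. Put $v_a=v_a(\xi')$. Since
$v_a(\pi_t(s)\xi')=\pi_t(s)v_a$, inequality (\ref{connes}) gives
$\int_0^\infty D_t(v_a)^2\,da\le3L\|\xi'\|_2D_t(\xi')\le\frac12\alpha^2\|\xi'\|_2^2$. Therefore
\[
\int_0^\infty\big(\alpha^{-2}D_t(v_a)^2+2\tau(v_a^*v_ah)\big)\,da
\le\|\xi'\|_2^2=\int_0^\infty\|v_a\|_2^2\,da,
\]
and some nonzero $v_a$ has the required properties.
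\end{proof}

Next comes a quantitative form of Popa's doubling argument. It is important that the
modulus of the vector does not change. Put $C_1=6LC+5$.

\begin{proposition}\label{double}
Suppose that the tuple has spectral gap. For every $\xi\in\h_t$ there is $\zeta\in\h_{2t}$
such that $|\zeta|=|\xi|$, $D_{2t}(\zeta)\le C_1D_t(\xi)$, and
\[
\|\theta_{2t}(b)\zeta\|_2\le\|\xi b\|_2+C_1D_t(\xi)
\]
for every projection $b\in N$.
\end{proposition}

\begin{proof}
The automorphism $\beta_t=\theta_{2t}\beta$ fixes $\theta_t(N\rtimes\Gamma)$ pointwise and
agrees with $\theta_{2t}$ on $N\rtimes\Gamma$. As $\tN$ is a finite factor, we may write
$\xi=ky$ with $k=|\xi^*|$, $y^*y=e$ and $yy^*=\theta_t(e)$. Put $z=\beta_t(y)^*$ and
$\zeta=z\xi$. Then $z^*z=\theta_t(e)$ and $zz^*=\theta_{2t}(e)$, so $\zeta\in\h_{2t}$ and
$|\zeta|=|\xi|$.

Let $d_s=\|\theta_t(u_s)\xi-\xi u_s\|_2$. By (\ref{connes}) we have
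$\|[\theta_t(u_s),k]\|_2\le3d_s$. Applying (\ref{gap}) to $\theta_{-t}(k)$, we see that $k$ is
within $3CD_t(\xi)$ of $L_2(\theta_t(N))$. Hence
\[
\nu:=\|\zeta-\beta_t(\xi)^*y\|_2=\|k-\beta_t(k)\|_2\le6CD_t(\xi).
\]
In the chain
\begin{align*}
\theta_{2t}(u_s)\zeta&\approx\theta_{2t}(u_s)\beta_t(\xi)^*y
\approx\beta_t(\xi)^*\theta_t(u_s)y=z\beta_t(k)\theta_t(u_s)y\\
&\approx zk\theta_t(u_s)y\approx z\theta_t(u_s)\xi\approx\zeta u_s,
\end{align*}
the successive errors in $\|\cdot\|_2$ are at most $\nu$, $d_s$, $\nu$, $3d_s$ and $d_s$. Thus
$D_{2t}(\zeta)\le L\nu+5D_t(\xi)\le C_1D_t(\xi)$. Finally,
$\|\theta_{2t}(b)\zeta\|_2\le\|\beta_t(b\xi^*)\|_2+\nu=\|\xi b\|_2+\nu$.
\end{proof}

An ordered family of sets can be made disjoint by removing from each set its
predecessors, and this keeps the total boundary under control. We need a substitute for
projections. Let $(p_i)$ be projections in a tracial von Neumann algebra, indexed by a
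countable linearly ordered set, with $0<m=\sum_i\tau(p_i)<\infty$. For $\kappa\geq1$ put
\[
Q_i(\kappa)=\Big(1+\kappa\sum_{j<i}p_j\Big)^{-1},\qquad
g(\kappa)=\frac1m\sum_i\tau(p_iQ_i(\kappa)).
\]
The inverse is understood as the decreasing strong limit over finite partial sums. The
Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\sum_i\|p_iQ_i(\kappa)\|_2^2\geq m\,g(\kappa)^2 .
\end{equation}

\begin{proposition}\label{cover}
With $Q_i=Q_i(\kappa)$, the following hold.
\begin{itemize}
\item[(i)] $\sum_iQ_ip_iQ_i\le2$.
\item[(ii)] $1+\kappa g(\kappa)\geq\kappa^{g(1)^2/2}$.
\item[(iii)] If $\varphi$ is a trace preserving automorphism, $0<\nu\le1$, and
$\|\varphi(p_i)-p_i\|_1\le\nu\tau(p_i)$ for all $i$, then
\[
\sum_i\|p_i(\varphi(Q_i)-Q_i)\|_2^2\le12\kappa^2\nu^{2/3}m .
\]
\end{itemize}
\end{proposition}

\begin{proof}
Along finite subfamilies exhausting the given one, each $Q_i$ converges strongly. The terms
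of the scalar sums are bounded by $\tau(p_i)$. So it suffices to treat a finite family
$p_1,\dots,p_n$. Put $A_i=Q_i^{-1}$ for $1\le i\le n+1$, so that $A_{i+1}=A_i+\kappa p_i$.

(i) This follows by summing the inequalities
\begin{equation}\label{resolvent}
Q_i-Q_{i+1}=Q_ip_i(\kappa^{-1}+p_iQ_ip_i)^{-1}p_iQ_i\geq\tfrac12Q_ip_iQ_i .
\end{equation}

(ii) Write $\ell(A)=\tau(\log A)$ and $P=\sum_ip_i$. Multiplicativity of the
Fuglede--Kadison determinant \cite{FK} gives
$\ell(A_{i+1})-\ell(A_i)=\ell(1+\kappa p_iQ_ip_i)$. By Jensen's inequality,
\[
\ell(1+\kappa P)\le m\log(1+\kappa g(\kappa)).
\]
For $x\geq0$ we have $1+\kappa x\geq(1+\kappa x)/(1+x)\geq\kappa^{x/(1+x)}$. Hence
$\ell(1+\kappa P)\geq\tau(1-(1+P)^{-1})\log\kappa$. By (\ref{resolvent}) and (\ref{CS}) with
$\kappa=1$, the last trace is at least $\frac12mg(1)^2$.

(iii) By concavity of $\ell$, the function
\[
\Phi(A,B)=\ell\big(\tfrac12(A+B)\big)-\tfrac12\ell(A)-\tfrac12\ell(B)
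\]
is nonnegative for $A,B\geq1$, and $\Phi(1,1)=0$. For $0\le x\le1$ let $A=A_i+x\kappa p_i$ and
$B=\varphi(A)$. Put $X=X_i(x)=A^{-1}$, $Y=Y_i(x)=B^{-1}$ and $Z=2(A+B)^{-1}$. These are positive
contractions, and $Z=2X(X+Y)^{-1}Y$. Therefore
\[
X+Y-2Z=(X-Y)(X+Y)^{-1}(X-Y)\geq\tfrac12(X-Y)^2 .
\]
It follows that
\begin{align*}
\frac2\kappa\,\frac d{dx}\Phi(A,B)
&=\tau\big(p_i(2Z-X-Y)\big)+\tau\big((\varphi(p_i)-p_i)(Z-Y)\big)\\
&\le-\tfrac12\|p_i(X-Y)\|_2^2+\nu\tau(p_i).
\end{align*}
Integrating and summing over $i$, we obtain
\[
\sum_i\int_0^1\|p_i(X_i(x)-Y_i(x))\|_2^2\,dx\le2\nu m .
\]
Moreover, $\|X_i(x)-Q_i\|=\|Y_i(x)-\varphi(Q_i)\|\le\kappa x$. Averaging over $0\le x\le x_0$
therefore bounds the sum in (iii) by $4\nu m/x_0+8\kappa^2x_0^2m$. Take $x_0=\nu^{1/3}$.
\end{proof}

We can now reach the end of the deformation with no information on its modulus of
continuity.

\begin{theorem}\label{uniform}
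For every $\delta>0$ there are a finite set $K_0\subseteq K$ and $\varepsilon>0$ with the
following property. If a tuple on $e$ has spectral gap and satisfies
$\|u_r-e\|_2\le\varepsilon\|e\|_2$ for all $r\in K_0$, then there is a nonzero partial isometry
$v\in\h_1$ with $D_1(v)\le\delta\|v\|_2$.
\end{theorem}

\begin{proof}
We first choose the constants. Take $0<\varepsilon_1\le1/32$ with
$(1+2L)\varepsilon_1\le(1-2\varepsilon_1)\varepsilon_0$. Put
$\varepsilon_2=\varepsilon_1/(1+C_1)$ and $\kappa=65^8$. Choose
$0<\alpha\le\min\{\delta,1/2\}$ with
\begin{equation}\label{alpha}
2\alpha^2+24|S|\kappa^2(2\alpha)^{2/3}\le\frac{\varepsilon_2^2}{4\kappa^2}.
\end{equation}
Let $K_0$ and $\eta$ be given by Proposition \ref{improve}, and choose $\varepsilon$ with
$4|K_0|\varepsilon^2/\eta^2\le\varepsilon_2^2/(512\kappa^2)$.

Consider a tuple as in the statement, and scale the trace so that $\tau(e)=1$. Let
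$b\in eNe$ be the spectral projection of $\sum_{r\in K_0}|u_r-e|^2$ for $(\eta^2/4,\infty)$. Then
\begin{equation}\label{bad}
\tau(b)\le\frac{\varepsilon_2^2}{512\kappa^2},\qquad
\|(u_r-e)(e-b)\|\le\frac\eta2\quad(r\in K_0).
\end{equation}
For $h\in\tN$ with $0\le h\le e$, call a number $t$ \emph{$h$-admissible} if there is a unit
vector $\xi\in\h_t$ with
\[
\theta_t(b)\xi=\xi b=0,\qquad D_t(\xi)\le\varepsilon_0,\qquad\|\xi h^{1/2}\|_2\le\tfrac13 .
\]
By (\ref{bad}), such a vector satisfies the hypotheses of Proposition \ref{improve}. For $t$
to be $h$-admissible it suffices that some nonzero $\zeta\in\h_t$ satisfy
\begin{equation}\label{criterion}
\max\big\{\|\theta_t(b)\zeta\|_2,\ \|\zeta b\|_2,\ D_t(\zeta)\big\}\le\varepsilon_1\|\zeta\|_2,
\qquad\|\zeta h^{1/2}\|_2\le\tfrac14\|\zeta\|_2 .
\end{equation}
Indeed, $\theta_t(e-b)\zeta(e-b)$ is then within $2\varepsilon_1\|\zeta\|_2$ of $\zeta$, and we
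may take $\xi$ to be its normalization.

By continuity there is $n\geq0$ such that, for $t=2^{-n}$, the contraction $\zeta=\theta_t(e)e$
satisfies $\|\zeta\|_2\geq1/2$ and $D_t(\zeta)\le\varepsilon_1/2$. By (\ref{bad}) and
(\ref{criterion}), the number $2^{-n}$ is $h$-admissible whenever $\tau(h)\le1/64$.

We construct numbers $t_i$ and nonzero partial isometries $v_i\in\h_{t_i}$ by transfinite
recursion. Write $p_i=v_i^*v_i$, and form the operators $Q_i(\cdot)$ in $e\tN e$. At stage $i$,
stop if $\sum_{j<i}\tau(p_j)>1/64$. Otherwise $h_i=e-Q_i(1)$ has trace at most $1/64$, and we
let $t_i$ be the \emph{largest} $h_i$-admissible number in $\{2^{-n},\dots,\frac12,1\}$.
Proposition \ref{improve} gives $v_i$ with
\[
D_{t_i}(v_i)\le\alpha\|v_i\|_2,\qquad\tau(p_ih_i)\le\tfrac12\tau(p_i).
\]
Since every $\tau(p_i)$ is positive, the recursion stops at a countable ordinal, and then
$m=\sum_i\tau(p_i)$ satisfies $1/64<m<2$. If some $t_i$ equals $1$, we take $v=v_i$.
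Assume, towards a contradiction, that $t_i<1$ for all $i$.

By construction $g(1)\geq1/2$, so Proposition \ref{cover}(ii) gives $g(\kappa)\geq64/\kappa$.
Put $Q_i=Q_i(\kappa)$ and $x_i=v_iQ_i\in\h_{t_i}$. By (\ref{CS}),
\[
\Sigma:=\sum_i\|x_i\|_2^2\geq mg(\kappa)^2\geq\frac m{\kappa^2}.
\]
Functional calculus gives $Q_ih_iQ_i\le\kappa^{-1}Q_i$, and therefore
\begin{equation}\label{sum1}
\sum_i\|x_ih_i^{1/2}\|_2^2\le\frac{mg(\kappa)}\kappa\le\frac\Sigma{64}.
\end{equation}
By Proposition \ref{cover}(i) and (\ref{bad}),
\begin{equation}\label{sum2}
\sum_i\|x_ib\|_2^2\le2\tau(b)\le\tfrac14\varepsilon_2^2\,\Sigma .
\end{equation}
Let $\varphi_s=\Ad u_s$ on $e\tN e$. Since $\varphi_s(p_i)=|\pi_{t_i}(s)v_i|^2$, we have
$\|\varphi_s(p_i)-p_i\|_1\le2\alpha\tau(p_i)$. Also
\[
\pi_{t_i}(s)x_i-x_i=(\pi_{t_i}(s)v_i-v_i)\varphi_s(Q_i)+v_i(\varphi_s(Q_i)-Q_i).
\]
Hence Proposition \ref{cover}(iii) and (\ref{alpha}) yield
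\begin{equation}\label{sum3}
\sum_iD_{t_i}(x_i)^2\le\big(2\alpha^2+24|S|\kappa^2(2\alpha)^{2/3}\big)m
\le\tfrac14\varepsilon_2^2\,\Sigma .
\end{equation}

By (\ref{sum1}), (\ref{sum2}) and (\ref{sum3}), there is an index $i$ with
\[
16\|x_ih_i^{1/2}\|_2^2+\varepsilon_2^{-2}\|x_ib\|_2^2+\varepsilon_2^{-2}D_{t_i}(x_i)^2<\|x_i\|_2^2 .
\]
Apply Proposition \ref{double} to $x_i$. The resulting vector $\zeta$ has the same modulus as
$x_i$, and it satisfies (\ref{criterion}) with $t=2t_i$ and $h=h_i$. Thus $2t_i$ is
$h_i$-admissible, contrary to the choice of $t_i$.
\end{proof}

For the fermionic shift we also need to compute the trace of the intertwiner. For
$J\subseteq\{1,2,3,4\}$ nonempty, put $R_J=\Cl(G\times J)$ and $N_J=M_n(R_J)$, with the trace
$\Tr\otimes\tau$. Here $G$ is a countable group containing $\Gamma$, which acts by translation
in the first coordinate. Take $N=N_1$ and $\tN=N_{12}$. Following \cite{P1}, let $\theta_t$
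rotate each pair $(\gamma_{x,1},\gamma_{x,2})$ through the angle $\pi t/2$, and let $\beta$ change
the signs of the $\gamma_{x,2}$. This is a deformation, and $\theta_1$ restricts to the
canonical isomorphism $N_1\to N_2$.

\begin{proposition}\label{integer}
In this situation every tuple has spectral gap. Moreover, there is a constant $C_2$,
depending only on $C$ and $|S|$, such that for every nonzero partial isometry $v\in\h_1$ with
$D_1(v)\le\delta\|v\|_2$ we have
\[
\|v\|_2^2\geq1-C_2\delta,\qquad
\operatorname{dist}(\|v\|_2^2,\Z)\le2C_2\delta\|v\|_2^2 .
\]
\end{proposition}

\begin{proof}
The space $L_2(N_{1234})\ominus L_2(N_1)$ is the orthogonal sum of the $N_1$-bimodules
$L_2(N_1)\gamma_A$, where $A$ runs over the nonempty finite subsets of $G\times\{2,3,4\}$.
These sets have infinite $\Gamma$-orbits. After compression by $e$, the map $\Ad u_s$ sends the
summand for $A$ onto the one for $sA$. So (\ref{graded}) gives (\ref{gap}), and it does so for
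all $\xi\in eL_2(N_{1234})e$.

Write $u^{(i)}_s$ for the copy of $u_s$ in $N_i\rtimes\Gamma$. For $i\neq j$, let $v_{ji}$ be the
copy of $v$ obtained by replacing the labels $1,2$ with $i,j$. We write $x\approx y$ if
$\|x-y\|_2\le C'\delta\|v\|_2$ for a constant $C'$ depending only on $C$ and $|S|$. Thus
$u_s^{(j)}v_{ji}\approx v_{ji}u_s^{(i)}$. By the first paragraph and symmetry,
\[
v_{ji}^*v_{ji}\approx E_{N_i}(v_{ji}^*v_{ji}),\qquad
v_{ji}v_{ji}^*\approx E_{N_j}(v_{ji}v_{ji}^*).
\]
The first expectation does not depend on $j$, and the second does not depend on $i$.

Consider the contractions $x=v_{21}^*v_{23}$ and $x'=v_{41}^*v_{43}$. The relations above give
$v_{21}x\approx v_{23}$ and $x'^*x'\approx v_{43}^*v_{43}\approx v_{23}^*v_{23}$. Also
$u_s^{(1)}xx'^*\approx xx'^*u_s^{(1)}$, so $xx'^*\approx E_{N_1}(xx'^*)$. Consequently
\[
x\approx xx'^*x'\approx E_{N_1}(xx'^*)\,x'\in N_{134}.
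\]
As $\|x\|_2\geq\|v_{21}x\|_2$, we conclude that for a suitable constant $C_2$,
\begin{equation}\label{large}
\|E_{N_{134}}(x)\|_2^2\geq(1-C_2\delta)\|v\|_2^2 .
\end{equation}

Expand $v=\sum_A\gamma_Aa_A$, where $A$ now runs over the finite subsets of $G\times\{2\}$ and
$a_A\in N_1$. If $a_A'$ is the copy of $a_A$ in $N_3$, then $E_{N_{134}}(x)=\sum_Aa_A^*a_A'$. Let
$(r_\mu)$ list the rows of all the matrices $a_A$, regarded as vectors in $L_2(R_1)^n$, and put
$T=\sum_\mu\langle\,\cdot\,,r_\mu\rangle r_\mu$. Since $\tau(aa')=\tau(a)\tau(a')$ for $a\in R_1$ and
$a'\in R_3$, we have
\[
\Tr T=\|v\|_2^2,\qquad
\Tr T^2=\sum_{\mu,\mu'}|\langle r_\mu,r_{\mu'}\rangle|^2=\|E_{N_{134}}(x)\|_2^2 .
\]
For a row $r$ over $R_1$ we have $\langle Tr,r\rangle=\|E_{R_2}(vr^*)\|_2^2\le\|r\|_2^2$, where the
expectation is applied entrywise. Hence $0\le T\le1$.

The first inequality in the statement follows from (\ref{large}) and $\Tr T^2\le(\Tr T)^2$.
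If $k$ is the number of eigenvalues of $T$ exceeding $1/2$, then
$|\Tr T-k|\le2\Tr(T-T^2)\le2C_2\delta\|v\|_2^2$, which is the second.
\end{proof}

We come to the main result. Part (i) is the ultrapower version of Popa's obstruction in
\cite{P1}, and part (ii), already for $P=\mathbb C$, extends the theorem of Connes--Jones
\cite{CJ}.

\begin{theorem}\label{main}
Let $G$ be a countable group containing an infinite subgroup with property {\rm(T)}.
\begin{itemize}
\item[(i)] For $d>0$, the free cocycle action $\sigma^d$ of $G$ on $R$ untwists approximately if
and only if $d$ is an integer.
\item[(ii)] Let $(\rho,c)$ be a Connes--Jones cocycle action of $G$, and let $P$ be any finite
factor. Then the free cocycle action $(\rho\otimes\mathrm{id},c\otimes1)$ on $L(\K)\vtp P$ does not
untwist approximately.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\Gamma\le G$ be an infinite subgroup with property (T).

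(i) If $d$ is an integer, then $\sigma^d$ can be taken to be the action $\mathrm{id}\otimes\sigma$ on
$M_d(\Cl(G))$. For the converse we use the notation of Proposition \ref{integer}. Call $d>0$
\emph{good} if there are a projection $e\in N$ of trace $d$ and a homomorphism $u$ from $\Gamma$
to the unitary group of $(e(N\rtimes\Gamma)e)^\omega$ with $u_g\in N^\omega\lambda_g$. If $\sigma^d$
untwists approximately, then $u_g=w_gy_g\lambda_g$ shows that $d$ is good. It is enough to prove
that for every good $d$ there is an integer $k$ with $1\le k\le d$ such that $d-k$ is zero or
good.

Since unitaries of $(eNe)^\omega$ lift to sequences of unitaries, $(u_s)_{s\in S}$ is
represented by a sequence of tuples on $e$. Each relation of $\Gamma$ holds for them in the
limit along $\omega$. By Theorem \ref{uniform} there are nonzero partial isometries $v_l$, one
for each tuple, with $\lim_\omega D_1(v_l)/\|v_l\|_2=0$. We have $\|v_l\|_2^2\le d$. So
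Proposition \ref{integer} shows that $k=\lim_\omega\|v_l\|_2^2$ is an integer with $1\le k\le d$.

By (\ref{gap}), the sequence $(E_N(v_l^*v_l))$ defines a projection $p\in(eNe)^\omega$ of trace $k$
that commutes with $u(\Gamma)$. Suppose that $k<d$. Choose a projection $e'\le e$ in $N$ of trace
$d-k$, and an element $y$ of the factor $(eNe)^\omega$ with $y^*y=e-p$ and $yy^*=e'$. Then
$g\mapsto yu_gy^*$ shows that $d-k$ is good.

(ii) Let $\tilde\F$ be the free group on $a_1,b_1,a_2,b_2,\dots$. Put
\[
N=L(\F)\vtp P,\qquad\tN=L(\tilde\F)\vtp P,\qquad e=1,
\]
and let $\Gamma$ act trivially. We use the deformation from \cite{P2}, which is the identity on
$P$ and is given by
\[
\theta_t(a_j)=\exp(t\log b_j)a_j,\quad\theta_t(b_j)=b_j,\quad
\beta(a_j)=a_j,\quad\beta(b_j)=b_j^{-1},
\]
with the principal branch of the logarithm. Suppose that (\ref{untwist}) has a solution in
$(L(\K)\vtp P)^\omega$. Lifting it, we obtain tuples
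\[
u_s=w_s\tilde s\lambda_s,\qquad w_s\text{ a unitary in }L(\K)\vtp P,
\]
that satisfy any prescribed finite set of relations of $\Gamma$ to any prescribed accuracy in
$\|\cdot\|_2$.

The free factor $\F$ is malnormal in $\tilde\F$. After choosing double coset representatives,
every element of $\tilde\F\setminus\F$ can therefore be written uniquely as $fzf'$, with $z$ a
representative and $f,f'\in\F$. Give it the degree $q(f)\in G$. This decomposes
$L_2(\tN)\ominus L_2(N)$ into summands indexed by $G$. Each summand is preserved by right
multiplication by $N$ and by left multiplication by $L(\K)\vtp P$. Hence $\pi_0(s)$ maps the
summand of degree $g$ onto that of degree $sg$. By (\ref{graded}), all our tuples have spectral
gap.

The subgroup $\F'=\theta_1(\F)$ is generated by the elements $b_ja_j$, and $\tilde\F=\F'*\F$. So
the action of $\F'\times\F$ by left and right translation is free on the whole of $\tilde\F$.
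Giving $\theta_1(f)zf'$ the degree $q(f)$ and applying (\ref{graded}) again, we obtain
$\|\xi\|_2\le CD_1(\xi)$ for every $\xi\in\h_1$. This contradicts Theorem \ref{uniform} with
$\delta=1/(2C)$.
\end{proof}

Since residually finite groups are hyperlinear, we obtain the following.

\begin{corollary}
No group in $\VC$ contains an infinite Kazhdan subgroup. In particular, $\VC$ contains neither
$SL_n(\Z)$ for $n\geq3$ nor any lattice in $Sp(n,1)$ for $n\geq2$, and it is a proper subclass
of the hyperlinear groups.
\end{corollary}

The obstruction to exact untwisting in \cite{P1} needs only an infinite normal subgroup with
relative property (T). It applies, for example, to $\Z^2\rtimes\F_2$, where $\F_2$ has finite
index in $SL_2(\Z)$. The following consequence of Ocneanu's results shows that this weaker
hypothesis would not suffice in Theorem \ref{main}(i).

\begin{proposition}
Every free cocycle action of $\Z^2\rtimes\F_2$ on $R$ untwists approximately.
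\end{proposition}

\begin{proof}
We use two facts from \cite[Chapter 7]{O}: a free cocycle action of an amenable group on $R$
untwists, and a unitary $1$-cocycle for a free action of such a group on $R$ is a coboundary in
$R^\omega$. Let $u_g$ be the canonical unitaries of the twisted crossed product. By the first
fact we may assume that $a\mapsto u_a$ is a homomorphism on $\Z^2$. For each free generator $s$
of $\F_2$, the map $a\mapsto u_su_{s^{-1}as}u_s^*u_a^*$ is then a $1$-cocycle with values in $R$. By
the second fact there is a unitary $w_s\in R^\omega$ such that $w_su_s$ conjugates $u_{s^{-1}as}$
to $u_a$ for all $a\in\Z^2$. So the unitaries $u_a$ and $w_su_s$ satisfy the defining relations
of $\Z^2\rtimes\F_2$.
\end{proof}

Our results do not give a complete description of $\VC$. Proposition \ref{improve} uses
property (T) for arbitrary representations, and the argument does not decide, for instance,
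whether $\F_2\times\F_2$ belongs to the class.

\begin{thebibliography}{99}

\bibitem{ALT} V. Alekseev, J. Liu and A. Thom,
\textit{Spectral gap, internality of relative commutants, and non-hyperlinear groups},
preprint (2026), arXiv:2609.37761.

\bibitem{BHV} B. Bekka, P. de la Harpe and A. Valette,
\textit{Kazhdan's property (T)}, Cambridge University Press, Cambridge, 2008.

\bibitem{C1} A. Connes,
\textit{Outer conjugacy classes of automorphisms of factors},
Ann. Sci. \'Ecole Norm. Sup. \textbf{8} (1975), 383--419.

\bibitem{C2} A. Connes,
\textit{Classification of injective factors}, Ann. of Math. \textbf{104} (1976), 73--115.

\bibitem{CJ} A. Connes and V. F. R. Jones,
\textit{Property T for von Neumann algebras}, Bull. London Math. Soc. \textbf{17} (1985), 57--62.

\bibitem{FK} B. Fuglede and R. V. Kadison,
\textit{Determinant theory in finite factors}, Ann. of Math. \textbf{55} (1952), 520--530.

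\bibitem{J} V. F. R. Jones,
\textit{Actions of finite groups on the hyperfinite type II$_1$ factor},
Mem. Amer. Math. Soc. \textbf{28} (1980), no. 237.

\bibitem{K} G. Kun,
\textit{On sofic approximations of property (T) groups}, preprint (2016), arXiv:1606.04471.

\bibitem{O} A. Ocneanu,
\textit{Actions of discrete amenable groups on von Neumann algebras},
Lecture Notes in Mathematics \textbf{1138}, Springer-Verlag, Berlin, 1985.

\bibitem{Pe} J. Peterson,
preprint (2026) on deformation/rigidity in ultrapowers and elementary equivalence of
II$_1$ factors (cited from memory).

\bibitem{P1} S. Popa,
\textit{Some rigidity results for non-commutative Bernoulli shifts},
J. Funct. Anal. \textbf{230} (2006), 273--328.

\bibitem{P2} S. Popa,
\textit{On Ozawa's property for free group factors}, Int. Math. Res. Not. (2007), no. 11.

\bibitem{P3} S. Popa,
\textit{On the superrigidity of malleable actions with spectral gap},
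J. Amer. Math. Soc. \textbf{21} (2008), 981--1000.

\bibitem{P4} S. Popa,
\textit{On the vanishing cohomology problem for cocycle actions of groups on II$_1$ factors},
Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{54} (2021).

\end{thebibliography}

\end{document}
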